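\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Weinstein's theorem fails for brake orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a non-degenerate minimum of a Hamiltonian with $n$ degrees of freedom, every energy level carries $n$ periodic orbits of bounded period. Seifert's conjecture suggests that a reversible system should have $n$ brake orbits of this kind. We prove that this is false for every $n\geq 4$ and that the sharp number is $\min\{n,3\}$. It is attained by a polynomial potential of degree five.
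\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a $C^2$ function of $z=(q,p)\in\bR^{2n}$ which is \emph{reversible}, that is $H(q,-p)=H(q,p)$. We study the system
\begin{equation}\label{HS}\tag{HS}
\dot z=J\nabla H(z),\qquad J(q,p)=(p,-q).
\end{equation}
A \emph{brake orbit} is a non-constant periodic solution along which $p$ vanishes at some moment. For $H=\frac12|p|^2+V(q)$ it is a motion back and forth between two rest points.

Suppose that the origin is a non-degenerate minimum of $H$. By the center theorem of Lyapunov \cite{Lya}, each non-resonant frequency generates a family of periodic solutions, and in the reversible case these are brake orbits. In 1973 Weinstein \cite{Wei1} dispensed with non-resonance. He showed that every low energy level carries at least $n$ periodic orbits, with periods close to those of the linearized system; see also Moser \cite{Mos}.

The expected number of brake orbits is $n$ as well. In 1948 Seifert \cite{Sei} found one in every potential well which is an $n$-dimensional disc, and suggested that there should be $n$. Under pinching conditions this was proved by van Groesen \cite{vG}, Szulkin \cite{Szu} and Ambrosetti, Benci and Long \cite{ABL}. For convex and centrally symmetric energy surfaces, Long, Zhang and Zhu \cite{LZZ} found two brake orbits, and Liu and Zhang \cite{LZ} found $n$. Contact versions are studied in \cite{KKK,LX}. A proof of Seifert's conjecture for all wells, by Lusternik--Schnirelmann theory, was announced by Giamb\`o, Giannoni and Piccione \cite{GGP}. For periodic orbits without the brake condition, the bound $n$ on dynamically convex hypersurfaces is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}.

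We consider the local form of Seifert's question.

\medskip
\noindent\emph{Does every sufficiently low energy level near a non-degenerate minimum carry $n$ brake orbits whose periods are bounded independently of the energy?}
\medskip

\noindent In other words, we ask whether Weinstein's theorem holds for brake orbits, which play the role of the nonlinear normal modes of vibration theory \cite{Ros}. The results on pinched and on centrally symmetric surfaces do not apply to a general resonant minimum, and we know of no earlier example with fewer than $n$ such orbits.

Our argument resembles the method of Strzelecki \cite{Str} and of P\'erez-Chavela, Rybicki and Strzelecki \cite{PRS}. There a degenerate orbit of critical points is studied on a section orthogonal to it. The problem on the section is reduced to the kernel of the Hessian, and solutions are detected by the Conley index. For the action of time shifts, the reversible loops are orthogonal to the orbits, and they meet every brake orbit twice, once for each rest point. We follow the indices of these two points. This gives a lower bound, and it also shows how the bound can be attained: if an orbit is covered twice, its two points may have different indices, and one of them can carry the index of arbitrarily many missing orbits.

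The paper is arranged as follows. Section~\ref{S:pre} collects the topological tools and a lemma on nearly periodic flows. In Section~\ref{S:var} we reduce the problem to a function on a sphere. Section~\ref{S:main} contains the proof of the main result, Theorem~\ref{T:main}, which can be summarized as follows.

\begin{Theorem}\label{T:intro}
Every low energy level near a non-degenerate minimum of a reversible Hamiltonian of class $C^2$ carries at least $\min\{n,3\}$ brake orbits of bounded period. This number is optimal. For $n\geq3$, $q=(s_1,s_2,y)\in\bR\times\bR\times\bR^{n-2}$ and
\begin{equation}\label{V}
V(q)=2s_1^2+2s_2^2+\tfrac12|y|^2+s_1s_2^3+s_2|y|^4,
\end{equation}
there is $c>0$ such that, for every small $E>0$, the system $\ddot q=-\nabla V(q)$ has exactly three brake orbits near the origin with energy $E$ and minimal period at most $c/E$.
\end{Theorem}

In Section~\ref{S:cor} we give conditions under which $n$ brake orbits do exist, and we draw a consequence for minimax approaches to Seifert's conjecture. Section~\ref{S:app} shows that the failure is stable under perturbation: there is an open family of convex potential wells with exactly four short brake orbits.

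Seifert's conjecture itself puts no bound on the periods, and we neither prove nor disprove it. Our result says that in the wells of \eqref{V} all but three of the predicted orbits would have periods tending to infinity as $E\to0$.

\section{Preliminaries}\label{S:pre}

\subsection{Brake orbits}\label{SS:brake}
Put $R(q,p)=(q,-p)$. If $z$ solves \eqref{HS} and $Rz(0)=z(0)$, then $z(-t)=Rz(t)$ by uniqueness. If moreover $z$ has minimal period $T$, then $Rz(t)=z(t)$ exactly when $2t\in T\bZ$. Thus a brake orbit contains exactly two points with $p=0$. We call them its \emph{ends}. Orbits are always counted geometrically, that is as subsets of $\bR^{2n}$.

We make the following assumptions.
\begin{enumerate}
\item[\textbf{(A1)}] $H$ is of class $C^2$ near $0$ and $H\circ R=H$.
\item[\textbf{(A2)}] $H(0)=0$, $\nabla H(0)=0$ and $\nabla^2H(0)$ is positive definite.
\end{enumerate}
For small $E>0$ we write $\Sigma_E$ for the component of $H^{-1}(E)$ close to the origin. By \textbf{(A1)} the Hessian has no mixed terms in $q$ and $p$. Hence a linear symplectic change of variables commuting with $R$ brings the quadratic part of $H$ to the form
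\[
H_0(z)=\frac12\sum_{j=1}^n\omega_j(q_j^2+p_j^2),\qquad \omega_j>0.
\]
We divide $\{1,\dots,n\}$ into \emph{classes}, putting $i$ and $j$ in the same class if $\omega_i/\omega_j$ is rational. In a class $I$ we can write $\omega_j=k_j\omega$, where the positive integers $k_j$, $j\in I$, have greatest common divisor $1$. They are the \emph{weights} of the class.

\subsection{Conley index and genus}
Homology is taken with coefficients in $\bZ_2$. Let $f$ be a $C^2$ function with finitely many critical points on a closed manifold $M$. Denote by $P(a,t)$ the Poincar\'e polynomial of the Conley index of a critical point $a$ for the flow of $-\nabla f$. It equals $1$ at a local minimum and $t^{\dim M}$ at a local maximum. For small $\theta>0$, the sum of $P(a,t)$ over the critical points at a level $b$ is the Poincar\'e polynomial of the pair $(\{f\leq b+\theta\},\{f\leq b-\theta\})$. The Morse equation reads
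\begin{equation}\label{Morse}
\sum_aP(a,t)=P(M,t)+(1+t)Q(t),
\end{equation}
where $Q$ is a polynomial with non-negative coefficients; see \cite{CZ,MW}.

For a compact space $F$ with a free involution $\sigma$, the genus $\gamma(F)$ is the least $d$ for which there is a continuous map $g:F\to\bR^d\setminus\{0\}$ with $g\circ\sigma=-g$, and $\gamma(\emptyset)=0$. We use the following standard properties \cite{Rab}.
\begin{enumerate}
\item[(G1)] The genus is subadditive on closed invariant sets. If there is an equivariant map $F\to F'$, then $\gamma(F)\leq\gamma(F')$.
\item[(G2)] The sphere $S^{d-1}$ with the antipodal map has genus $d$.
\item[(G3)] If $f$ is invariant under a smooth involution $\sigma$ of $M$ which is free on $\{f\leq b\}$, then this set contains at least $\gamma(\{f\leq b\})$ pairs $\{a,\sigma a\}$ of critical points.
\end{enumerate}

\subsection{Nearly periodic flows}
The next lemma shows that there is a wide gap above the short periods. Arguments of this type go back to Yorke \cite{Yor} and Bangert \cite{Ban}.

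\begin{Lemma}\label{L:gap}
Let $A$ be a skew-symmetric matrix with eigenvalues in $\{\pm i,\pm2i\}$. There are $\kappa,C>0$ with the following property. Let $X$ be a vector field on a neighborhood $U$ of $0$ such that $X(0)=0$ and $X-A$ is $\delta$-Lipschitz, where $\delta\leq\kappa$. If a non-constant solution of $\dot x=X(x)$ in $U$ has a period $T\leq\kappa/\delta$, then it has a period $T_0$ with $|T_0-2\pi|\leq C\delta$.
\end{Lemma}

\begin{proof}
Take $C=4\pi^2$ and $\kappa<1/(4+2C)$. If $|\dot v-Av|\leq\delta|v|$, then Gronwall's inequality for $e^{-tA}v$ gives
\begin{equation}\label{gron}
|v(t)-e^{tA}v(0)|\leq2\delta t\,|v(0)|\qquad\text{for }0\leq\delta t\leq1.
\end{equation}
Apply this to $v=x$ and $t=T$. Since $x(0)\neq0$, one of the numbers $|e^{iT}-1|$, $|e^{2iT}-1|$ is at most $2\delta T$. In both cases $|e^{2iT}-1|\leq4\delta T$, so $|2T-2\pi m|\leq2\pi\delta T$ for some integer $m$. Since $\pi\delta\leq\frac12$, we have $1\leq m\leq T$, and $T_0=2T/m$ satisfies $|T_0-2\pi|\leq\pi\delta T_0\leq C\delta$.

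Now apply \eqref{gron} to $v(t)=x(t+T_0)-x(t)$. For $0\leq j<m$ we have $\delta jT_0\leq2\kappa$ and
\[
\|e^{jT_0A}-\mathrm{Id}\|=\|e^{j(T_0-2\pi)A}-\mathrm{Id}\|\leq2Cm\delta\leq2C\kappa .
\]
Therefore $|v(jT_0)-v(0)|\leq(4+2C)\kappa|v(0)|$. On the other hand, $\sum_{j=0}^{m-1}v(jT_0)=x(2T)-x(0)=0$. Hence $v(0)=0$, and $T_0$ is a period of $x$.
\end{proof}

\section{Variational formulation for brake orbits}\label{S:var}

Let $\cK_\delta$ be the set of reversible functions $K:\bR^{2n}\to\bR$ which are positively homogeneous of degree two, are of class $C^2$ away from $0$, and satisfy $\|\nabla^2K-\nabla^2H_0\|\leq\delta$ there. For such $K$ the map $\nabla K-\nabla H_0$ is $\delta$-Lipschitz on $\bR^{2n}$.

Under \textbf{(A1)}, \textbf{(A2)} the functions $H(\sqrt E\,z)/E$ converge to $H_0$ in $C^2$ on compact sets as $E\to0$. By the implicit function theorem, $\Sigma_E/\sqrt E=K_E^{-1}(1)$ for some $K_E\in\cK_{\delta(E)}$ with $\delta(E)\to0$. The orbits of $H$ on $\Sigma_E$ correspond to those of $K_E$ on $K_E^{-1}(1)$, and the factor of the time change tends to $1$ uniformly. So it is enough to study $K\in\cK_\delta$.

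Fix a class $I$ with $m$ elements and weights $k_j=\omega_j/\omega$, and put $\lambda_0=1/\omega$. Define an involution of $\bR^I=\bR^m$ by $(\sigma a)_j=(-1)^{k_j}a_j$. The following is a reversible version of the reduction of Weinstein \cite{Wei1,Wei2} and Moser \cite{Mos}.

\begin{Proposition}\label{P:red}
There are $\rho,\delta_0>0$ such that for $\delta\leq\delta_0$ every $K\in\cK_\delta$ determines a function $f\in C^2(S^{m-1})$ with the following properties.
\begin{enumerate}
\item[(a)] The critical points of $f$ correspond bijectively to the ends of those brake orbits on $K^{-1}(1)$ which have a period $T$, not necessarily minimal, with $|T/2\pi-\lambda_0|<\rho$. This period is unique, and the critical value at both ends is $T/2\pi$.
\item[(b)] $f\circ\sigma=f$. If $a$ is critical, then $a$ and $\sigma a$ belong to the same orbit, and $\sigma a=a$ if and only if $T/2$ is a period. If $K$ is even, so is $f$.
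\item[(c)] These orbits lie within distance $O(\delta)$ of the subspace spanned by the coordinates $q_j,p_j$, $j\in I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $X^i$ be the space of $2\pi$-periodic $C^i$ loops with $z(-t)=Rz(t)$. Brake orbits of period $2\pi\lambda$ with a chosen end correspond to solutions $z\in X^1$ of
\begin{equation}\label{HSP}
J\dot z+\lambda\nabla K(z)=0,
\end{equation}
which is the Euler--Lagrange equation of
\[
\Phi(z,\lambda)=\int_0^{2\pi}\Big(\frac12J\dot z\cdot z+\lambda K(z)\Big)\,dt .
\]
The operator $\cL z=J\dot z+\lambda_0\nabla H_0(z)$ from $X^1$ to $X^0$ is $L^2$-symmetric. Its kernel $N$ consists of the loops $z_a$, $a\in\bR^I$, given by
\[
q_j=a_j\cos k_jt,\quad p_j=-a_j\sin k_jt\quad(j\in I),\qquad q_j=p_j=0\quad(j\notin I).
\]
It maps $X^1\cap N^\perp$ isomorphically onto $X^0\cap N^\perp$. Let $\Pi$ be the $L^2$-projection onto $N^\perp$. For $z=z_a+w$ with $w\in N^\perp$, the $N^\perp$-component of \eqref{HSP} is
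\begin{equation}\label{range}
w=-\cL^{-1}\Pi\big(\lambda\nabla K(z_a+w)-\lambda_0\nabla H_0(z_a+w)\big).
\end{equation}
For small $\rho,\delta$ and $|\lambda-\lambda_0|\leq\rho$, the right-hand side is a contraction in $w$. Hence \eqref{range} has a unique solution $w(a,\lambda)$, and
\begin{equation}\label{west}
\|w(a,\lambda)\|_{C^1}\leq C(\delta+|\lambda-\lambda_0|)\,|a|.
\end{equation}
By uniqueness, $w$ is positively homogeneous of degree one in $a$, and $w(\sigma a,\lambda)$ is the shift of $w(a,\lambda)$ by $\pi$. If $K$ is even, then $w$ is odd in $a$. Since $|z_a(t)|=|a|$, the loop $z=z_a+w$ avoids the origin when $a\neq0$. There the implicit function theorem shows that $w$ is of class $C^1$.

Put $\varphi(a,\lambda)=\Phi(z_a+w(a,\lambda),\lambda)$. By \eqref{range},
\[
\partial_a\varphi\cdot a'=\int_0^{2\pi}(J\dot z+\lambda\nabla K(z))\cdot z_{a'}\,dt,\qquad
\partial_\lambda\varphi=\int_0^{2\pi}K(z)\,dt .
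\]
So $\varphi$ is of class $C^2$ for $a\neq0$, and $z$ solves \eqref{HSP} if and only if $\partial_a\varphi=0$. For $|a|=1$ we have $\varphi(a,\lambda_0)=O(\delta)$, and $\partial_\lambda\varphi$ is bounded below by a positive constant. Thus, if $\delta_0$ is small compared with $\rho$, the equation $\varphi(a,\lambda)=0$ has a unique solution $\lambda=f(a)$ in $(\lambda_0-\rho,\lambda_0+\rho)$. The function $f$ is of class $C^2$, and $f=\lambda_0+O(\delta)$.

By homogeneity, $\partial_a\varphi\cdot a=2\varphi$. Hence $a$ is a critical point of $f$ if and only if $\partial_a\varphi(a,f(a))=0$. Conversely, let $z\neq0$ solve \eqref{HSP} with $|\lambda-\lambda_0|<\rho$. Then $z=z_a+w(a,\lambda)$ with $a\neq0$, and we may rescale $z$ so that $|a|=1$. Euler's identity gives $\varphi(a,\lambda)=0$, so $\lambda=f(a)$. Therefore the critical points of $f$ correspond to the rays of solutions of \eqref{HSP} with $|\lambda-\lambda_0|<\rho$. Each ray contains one loop on $K^{-1}(1)$.

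A non-constant periodic solution of a $\Lambda$-Lipschitz vector field has period at least $2\pi/\Lambda$ \cite{Yor}. So if $\rho$ was chosen small enough, an orbit has at most one period in the interval in (a). This proves (a). Part (b) follows from the symmetries of $w$, and (c) from \eqref{west}.
\end{proof}

\section{Main result}\label{S:main}

\begin{Theorem}\label{T:main}
\begin{enumerate}
\item[(i)] Under \textbf{(A1)}, \textbf{(A2)} there are $L,E_0>0$ such that for $0<E<E_0$ the level $\Sigma_E$ carries at least $\min\{n,3\}$ brake orbits of minimal period at most $L$.
\item[(ii)] Let $n\geq3$ and $H=\frac12|p|^2+V(q)$ with $V$ given by \eqref{V}. There are $c,E_0>0$ such that for $0<E<E_0$ the level $\Sigma_E$ carries exactly three brake orbits of minimal period at most $c/E$. They are the oscillations along the lines
\begin{equation}\label{lines}
s_2=0,\qquad s_2=\sqrt3\,s_1,\qquad s_2=-\sqrt3\,s_1
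\end{equation}
in the plane $y=0$, and their minimal periods are $\pi+O(E)$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (i)]
Apply Proposition~\ref{P:red} to $K_E$ and to each class. The orbits obtained have bounded periods, and by (c) different classes give different orbits. It therefore suffices to show that a class with $m$ elements gives at least $\min\{m,3\}$ orbits. We may assume that $f$ has finitely many critical points.

The case $m=1$ is clear. If $m\geq2$, then $f$ is not constant, so by (a) its minimum and maximum belong to different orbits. Suppose that there are no other orbits. By (a) again, $f$ has exactly four critical points, namely two minima and two maxima. Then \eqref{Morse} gives
\[
1+t^{m-1}=(1+t)Q(t).
\]
We have $Q(0)=1$, and the coefficients of $Q$ are non-negative. Hence the coefficient of $t$ on the right is positive, and $m=2$.
\end{proof}

We turn to (ii). The lines \eqref{lines} are invariant, because $\nabla V$ is tangent to them. On each of them $V=2r^2+\beta r^4$, where $r$ is arc length and $\beta\in\{0,\pm3\sqrt3/16\}$. Thus each line carries one brake orbit of small energy $E$, with minimal period $\pi+O(E)$. We have to exclude all other orbits.

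In the variables $(s,\dot s/2,y,\dot y)$, where $s=(s_1,s_2)$, the linear part of the system is skew-symmetric with eigenvalues $\pm i,\pm2i$. The level $\Sigma_E$ lies in a ball of radius $O(\sqrt E)$, on which the nonlinear part is $O(E)$-Lipschitz. By Lemma~\ref{L:gap} there is $c>0$ such that every brake orbit on $\Sigma_E$ of minimal period at most $c/E$ has a period $T_0=2\pi+O(E)$.

Fix such an orbit. Start it at one of its ends and rescale time so that this period becomes $2\pi$. We obtain an even $2\pi$-periodic solution of
\begin{equation}\label{sys}
\begin{aligned}
\ddot s_1+4\lambda s_1&=-\lambda s_2^3,\\
\ddot s_2+4\lambda s_2&=-\lambda(3s_1s_2^2+|y|^4),\\
\ddot y+\lambda y&=-4\lambda s_2|y|^2y,
\end{aligned}
\end{equation}
with $\lambda=(T_0/2\pi)^2=1+O(E)$ and $\|q\|=O(\sqrt E)$. In the rest of the section $\|\cdot\|$ is the supremum norm. The symbols $O$ and $o$ refer to $E\to0$ and are uniform in $t$ and in the solution. Put
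\[
\mu=\frac{1-\lambda}{\lambda},\qquad \la u\ra_k=\frac1\pi\int_0^{2\pi}u(t)\cos kt\,dt .
\]

\begin{Lemma}\label{L:Fourier}
Let $k\in\{1,2\}$ and $|\lambda-1|\leq\frac1{10}$. Let $u\in C^2$ be even and $2\pi$-periodic, and let $\ddot u+k^2\lambda u=-\lambda g$. Then
\[
k^2\mu\la u\ra_k=\la g\ra_k,\qquad \|u-\la u\ra_k\cos kt\|\leq C\|g\|
\]
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
The cosine coefficients satisfy $(j^2-k^2\lambda)\la u\ra_j=\lambda\la g\ra_j$. For $j=k$ this is the first claim. For $j\neq k$ the number $|j^2-k^2\lambda|$ is bounded below by a fixed multiple of $1+j^2$, and summation gives the second claim.
\end{proof}

\begin{Lemma}\label{L:y}
If $E$ is small enough, then $y\equiv0$.
\end{Lemma}

\begin{proof}
Suppose that $y\not\equiv0$. The function $y$ solves a linear equation with a scalar coefficient, and $\dot y(0)=0$. Hence $y(t)=u(t)e$ for a fixed unit vector $e$ and a real function $u$. Put
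\[
\alpha_1=\la s_1\ra_2,\qquad\alpha_2=\la s_2\ra_2,\qquad\eta=\la u\ra_1,\qquad S=\|s_2\|.
\]
Lemma~\ref{L:Fourier} gives the identities
\begin{align}
4\mu\alpha_1&=\la s_2^3\ra_2,\label{e1}\\
4\mu\alpha_2&=3\la s_1s_2^2\ra_2+\la u^4\ra_2,\label{e2}\\
\mu\eta&=4\la s_2u^3\ra_1,\label{e3}
\end{align}
and the estimates
\begin{equation}\label{est}
\begin{gathered}
u=\eta\cos t+O(S\|u\|^3),\qquad s_1=\alpha_1\cos2t+O(S^3),\\
s_2=\alpha_2\cos2t+O(\sqrt E\,S^2+\|u\|^4).
\end{gathered}
\end{equation}
By the first estimate, $\eta\neq0$ and $u=\eta(\cos t+o(1))$. We will use the values
\[
\la\cos^4t\ra_2=\tfrac12,\qquad\la\cos2t\,\cos^3t\ra_1=\tfrac12,\qquad\la\cos^32t\ra_2=\tfrac34 .
\]

By \eqref{e3} we have $\mu=O(S\eta^2)$. Since $|\alpha_2|\leq2S$, identity \eqref{e2} yields
\[
(\tfrac12+o(1))\eta^4=O(S^2\eta^2+\sqrt E\,S^2)=O(\sqrt E\,S^2).
\]
Therefore $S>0$ and
\begin{equation}\label{small}
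\eta^2=o(S).
\end{equation}
Moreover, the error in the last estimate of \eqref{est} is $O(\sqrt E\,S^2)=o(S)$. Hence $|\alpha_2|=(1+o(1))S$ and $s_2=\alpha_2(\cos2t+o(1))$.

Now \eqref{e3} gives $\mu=(2+o(1))\alpha_2\eta^2$. Inserting this in \eqref{e1} we obtain
\[
\alpha_1=\Big(\frac3{32}+o(1)\Big)\frac{\alpha_2^2}{\eta^2}.
\]
So $\alpha_1$ is \emph{positive}, and $S=o(\alpha_1)$ by \eqref{small}. In particular $s_1=\alpha_1(\cos2t+o(1))$, and \eqref{e2} becomes
\[
(8+o(1))\alpha_2^2\eta^2=(\tfrac94+o(1))\alpha_1\alpha_2^2+(\tfrac12+o(1))\eta^4 .
\]
Both terms on the right are positive, so $\alpha_1\leq5\eta^2$ for small $E$. This contradicts $\eta^2=o(S)$ and $S=o(\alpha_1)$.
\end{proof}

\begin{Lemma}\label{L:lines}
If $E$ is small enough and $y\equiv0$, then the solution lies on one of the lines \eqref{lines}.
\end{Lemma}

\begin{proof}
Put $\xi_0=s_2$ and $\xi_\pm=s_2\pm\sqrt3\,s_1$. By \eqref{sys},
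\[
\ddot\xi_0+4\lambda\xi_0=-3\lambda s_1s_2\,\xi_0,\qquad
\ddot\xi_\pm+4\lambda\xi_\pm=\mp\sqrt3\,\lambda s_2^2\,\xi_\pm .
\]
For each of these three functions, Lemma~\ref{L:Fourier} gives $\|\xi-\la\xi\ra_2\cos2t\|=O(E\|\xi\|)$. Hence $\xi=\la\xi\ra_2(\cos2t+o(1))$, and $\xi\equiv0$ if $\la\xi\ra_2=0$. The angular momentum satisfies
\[
\frac{d}{dt}(s_1\dot s_2-s_2\dot s_1)=\lambda s_2^2(s_2^2-3s_1^2)=\lambda\,\xi_0^2\,\xi_+\xi_- .
\]
Integration over a period gives
\[
0=\la\xi_0\ra_2^2\,\la\xi_+\ra_2\,\la\xi_-\ra_2\,\Big(\frac{3\pi}4+o(1)\Big).
\]
So one of the functions $\xi_0,\xi_+,\xi_-$ vanishes identically.
\end{proof}

Lemmas~\ref{L:y} and~\ref{L:lines} complete the proof of Theorem~\ref{T:main}.

\section{Corollaries}\label{S:cor}

The potential \eqref{V} is not even, and its weights $2,2,1,\dots,1$ include two even numbers. Both features are necessary.

\begin{Theorem}\label{T:n}
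Assume \textbf{(A1)}, \textbf{(A2)} and one of the following conditions:
\begin{enumerate}
\item[\textbf{(A3.1)}] $H(-z)=H(z)$;
\item[\textbf{(A3.2)}] in every class at most one weight is even.
\end{enumerate}
Then every low energy level carries at least $n$ brake orbits of bounded period.
\end{Theorem}

\begin{proof}
Consider a class with $m$ elements. By Proposition~\ref{P:red}(a) it suffices to find $2m$ critical points of $f$, and we may assume that there are finitely many. If $H$ is even, or if all weights are odd, then $f$ is even and (G2), (G3) give $m$ pairs.

Suppose that exactly one weight is even. Then $\sigma$ fixes exactly two points $\pm e$ of $S^{m-1}$, and both are critical by symmetry. By Proposition~\ref{P:red}(b), the other end of the orbit of $e$ is also fixed by $\sigma$, so it is $-e$. Hence $f(e)=f(-e)=b$, and $\sigma$ is free on $\{f\neq b\}$.

Let $F$ be a small geodesic sphere around $e$ containing no critical points. The involution acts antipodally on $F$, so $\gamma(F)=m-1$. Let $\psi$ be the time-one map of the flow of $-\nabla f$. By compactness, $f\circ\psi\leq f-2\theta$ on $F$ for some $\theta>0$. Thus $\psi$ maps $F\cap\{f\leq b+\theta\}$ equivariantly into $\{f\leq b-\theta\}$, and (G1) gives
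\[
m-1\leq\gamma(\{f\leq b-\theta\})+\gamma(\{f\geq b+\theta\}).
\]
By (G3), applied to $f$ and $-f$, there are at least $m-1$ pairs of critical points besides $\pm e$.
\end{proof}

Now let $V$ be given by \eqref{V}. For small $E$ the component $\Omega_E$ of $\{V\leq E\}$ containing $0$ is a strictly convex disc with analytic boundary. The Jacobi length of a curve in $\Omega_E$ is $\int\sqrt{2(E-V)}\,|dq|$.

\begin{Corollary}\label{C:length}
Every straight chord of $\Omega_E$ has Jacobi length $O(E)$. Every brake orbit in $\Omega_E$, other than the three in Theorem~\ref{T:main}(ii), has Jacobi length at least $c/3$ between its ends.
\end{Corollary}

\begin{proof}
The first claim holds because $\Omega_E$ has diameter $O(\sqrt E)$. Let $q$ be a brake orbit with minimal period $T>c/E$. By convexity $q\cdot\nabla V\geq V$, so
\[
\int_0^T|\dot q|^2\,dt=\int_0^Tq\cdot\nabla V(q)\,dt\geq\int_0^TV(q)\,dt=ET-\frac12\int_0^T|\dot q|^2\,dt .
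\]
The Jacobi length equals $\frac12\int_0^T|\dot q|^2\,dt$, which is at least $ET/3$.
\end{proof}

\begin{Remark}
Minimax values of the length defined by deforming the family of straight chords are therefore $O(E)$, and only three brake orbits exist at such levels. For $n\geq4$ no argument that stays below the level of this family can yield $n$ brake orbits. This bears on \cite{GGP}, where the minimax is carried out below a level fixed by a family of chords of the well. It does not contradict the statement of Seifert's conjecture.
\end{Remark}

The next result shows where the index of the missing orbits has gone.

\begin{Corollary}\label{C:index}
Let $f$ be the function on $S^{n-1}$ associated with \eqref{V} and a small energy $E$. Let $a_+,a_-$ be the ends of the orbit on the line $s_2=0$. Then
\[
P(a_+,t)+P(a_-,t)=t+t^{n-2}.
\]
\end{Corollary}

\begin{proof}
By Theorem~\ref{T:main}(ii), $f$ has six critical points, the ends of three doubly covered orbits. On $K_E^{-1}(1)$ the period equals the action $\oint p\,dq$. So the critical values are a fixed positive multiple of the areas enclosed by the ovals $\frac12\dot r^2+2r^2+\beta r^4=E$. These areas decrease strictly with $\beta$. Hence $f$ has two minima, two maxima, and the points $a_\pm$ at an intermediate level $b$.

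For small $\theta$ the set $\{f\leq b-\theta\}$ has the homology of two points. The set $\{f\leq b+\theta\}$ has the homology of $S^{n-1}$ with two points removed, that is of $S^{n-2}$. The claim follows from the exact sequence of the pair.
\end{proof}

\begin{Remark}
We describe the mechanism behind \eqref{V}; nothing in this remark is used in the proofs. On the orthogonal section at the two ends of the orbit $s_2=0$, the averaged potential is modeled by
\[
\xi^3+\xi|\eta|^4\qquad\text{and}\qquad-\xi^3+\xi|\eta|^4,\qquad(\xi,\eta)\in\bR\times\bR^{n-2}.
\]
The first function is increasing in $\xi$, so its Conley index is trivial. The second has the index $S^1\vee S^{n-2}$. The two ends can differ because the isotropy group of a doubly covered brake orbit contains two reflections which are not conjugate in that group, although they are conjugate in $O(2)$. This is a failure of the admissibility condition assumed in \cite{PRS,Str}. A related effect of period doubling on the continuation of periodic orbits was found by Alligood, Mallet-Paret and Yorke \cite{AMY}.
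\end{Remark}

\section{An application}\label{S:app}

The orbit on the line $s_2=0$ is degenerate, so Theorem~\ref{T:main}(ii) might seem to describe an exceptional situation. We now show that with one more orbit the phenomenon is stable. Let $n\geq3$, $V_0=2|s|^2+\frac12|y|^2$ and $B=\{q\in\bR^n:|q|\leq2\}$. For $W\in C^\infty(B)$ put
\[
H_\varepsilon=\tfrac12|p|^2+V_0(q)+\varepsilon W(q).
\]
For small $\varepsilon$ the well $\{V_0+\varepsilon W\leq1\}$ is strictly convex and close to an ellipsoid.

\begin{Theorem}\label{T:four}
There is a non-empty set $\mathcal U\subset C^\infty(B)$, open in the $C^2$ topology, with the following property. For every $W\in\mathcal U$ there are $c,\varepsilon_0>0$ such that for $0<\varepsilon<\varepsilon_0$ the level $H_\varepsilon^{-1}(1)$ carries exactly four brake orbits of minimal period at most $c/\varepsilon$.
\end{Theorem}

\begin{proof}
Pass to the coordinates of Subsection~\ref{SS:brake}, and let $K_\varepsilon$ be the homogeneous function of degree two equal to $1$ on $H_\varepsilon^{-1}(1)$. It belongs to $\cK_\delta$ with $\delta=O(\varepsilon)$, and it is smooth in $(z,\varepsilon)$ for $z\neq0$. Moreover, $\partial_\varepsilon K_\varepsilon|_{\varepsilon=0}=W$ on $H_0^{-1}(1)$. There is one class, with $\omega=1$. By Lemma~\ref{L:gap} and Proposition~\ref{P:red}, for suitable $c$ the number of brake orbits of minimal period at most $c/\varepsilon$ is half the number of critical points of the corresponding function $f_\varepsilon$.

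By the implicit function theorem, $f_\varepsilon(a)$ is smooth in $(a,\varepsilon)$. At $\varepsilon=0$ we have $f_0=1$ and $w=0$. Differentiating $\varphi(a,f_\varepsilon(a))=0$ shows that $-\partial_\varepsilon f_\varepsilon(a)|_{\varepsilon=0}$ is the mean of $W$ along the linear solution $z_a$, rescaled to have energy $1$. Parametrize these solutions by $(x,\eta)\in\bR^2\times\bR^{n-2}$ with $|x|^2+|\eta|^2=1$. Then $f_\varepsilon=1-\varepsilon F+O(\varepsilon^2)$ in $C^2$, where
\[
F(x,\eta)=\frac1{2\pi}\int_0^{2\pi}W\Big(\frac{x}{\sqrt2}\cos2t,\ \sqrt2\,\eta\cos t\Big)\,dt .
\]
Let $\mathcal U$ be the set of $W$ for which $F$ is a Morse function with exactly eight critical points. This set is $C^2$-open, and for $W\in\mathcal U$ and small $\varepsilon>0$ the function $f_\varepsilon$ has eight critical points too. It remains to show that $\mathcal U\neq\emptyset$.

Let $\nu$ be a multi-index. If $W=s^\nu$ with $|\nu|$ even, then $F$ is a positive multiple of $x^\nu$. If $W=s^\nu|y|^2$ with any $\nu$, then $F$ is a positive multiple of $x^\nu|\eta|^2$. Since $|\eta|^2=1-|x|^2$, for each $\tau>0$ there is a polynomial $W$ such that $F(x,\eta)=G_\tau(x)$, where
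\[
G_\tau=x_1x_2^3-\tau^3x_1x_2+hd,\qquad h=\tfrac12x_2+\tau(1+x_1),\qquad d=1-|x|^2 .
\]

We claim that for small $\tau>0$ the gradient of $G_\tau$ has no zeros in the closed unit disc. First,
\[
\nabla G_0=\Big(x_2(x_2^2-x_1),\ 3x_1x_2^2+\tfrac12(1-x_1^2-3x_2^2)\Big).
\]
If $x_2^2=x_1$, then the second component equals $\frac12(5x_1^2-3x_1+1)>0$. So the only zeros of $\nabla G_0$ are $(\pm1,0)$. At both the Hessian has determinant $-1$. Hence, for small $\tau$, a fixed neighborhood of the disc contains exactly two zeros of $\nabla G_\tau$, and they lie at distance $O(\tau)$ from $(\pm1,0)$. They satisfy
\[
2x_1h=x_2^3-\tau^3x_2+\tau d,\qquad d=-2x_1(3x_2^2-\tau^3)+4x_2h .
\]
Starting from $x_2=O(\tau)$ and $d=O(\tau)$, these equations give in turn $h=O(\tau^2)$, $d=O(\tau^2)$ and $h=O(\tau^3)$. Thus
\[
x_2=-2\tau(1+x_1)+O(\tau^3),\qquad d=-2x_1(3x_2^2-\tau^3)+O(\tau^4).
\]
Near $(1,0)$ we obtain $d=-96\tau^2+O(\tau^3)$. Near $(-1,0)$ the relation $x_1^2=1-d-x_2^2$ gives $1+x_1=O(\tau^2)$, so $x_2=O(\tau^3)$ and $d=-2\tau^3+O(\tau^4)$. In both cases $d<0$, which proves the claim.

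Where $\eta\neq0$, the map $(x,\eta)\mapsto x$ is a submersion of the sphere, so $F$ has no critical points there. Near $\eta=0$ write $x=\sqrt{1-|\eta|^2}\,(\cos\theta,\sin\theta)$. Then
\[
F=g(\theta)-\tfrac12\,\partial_rG_\tau(\cos\theta,\sin\theta)\,|\eta|^2+O(|\eta|^4),
\]
where $g(\theta)=\cos\theta\sin\theta\,(\sin^2\theta-\tau^3)$. At a critical point of $g$, the radial derivative $\partial_rG_\tau$ is non-zero by the claim. Finally,
\[
g'(\theta)=-4v^2+(3+2\tau^3)v-\tau^3,\qquad v=\sin^2\theta .
\]
For small $\tau>0$ this polynomial in $v$ has two simple roots in $(0,1)$, and each gives four non-degenerate critical points of $g$. So $F$ is a Morse function with exactly eight critical points.
\end{proof}

\end{document}
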